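# Limit law at the onset of chaos and rigidity of Lyapunov plateaus in a map with power-law tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Varley–Gradwell–Hassell population map passes abruptly from order to chaos when its exponent $b$ crosses 2. We determine, for every value of the threshold, the limit of the natural invariant measure as $b\to2^+$ and the leading term of the Lyapunov exponent. We then study, for all $b>2$, the intervals of thresholds on which the Lyapunov exponent is constant. We prove that such a plateau either comes from a cycle of chaotic bands, which requires $b\le3$, or forces $b-1$ to be a weak Perron number. This establishes the arithmetic restriction conjectured by Botella-Soler, Oteo, Ros and Glendinning, with weak Perron numbers in place of Pisot numbers; the Pisot version is false. As $b\to2^+$ outside a countable set, the plateaus occupy a fraction $\frac12-6(\ln2)^2/\pi^2$ of the thresholds above the carrying capacity.

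## 1. Introduction

A simple way to model a population with separate generations is to let it grow geometrically while it is sparse, and to impose power-law mortality once it exceeds a threshold. In units of the carrying capacity this gives the Varley–Gradwell–Hassell (VGH) map [1]

$$x_{n+1}=\begin{cases} r x_n, & x_n\le c,\\ r x_n^{1-b}, & x_n>c,\end{cases}\qquad r>1,\quad b>1,\quad c>0. \tag{1}$$

May [2] noted that it is regular for $b<2$ and chaotic for $b>2$. Botella-Soler, Oteo and Ros [3] described the transition at the critical value $b=2$, where there is a continuum of neutral cycles with finitely many periods. Their study of the chaotic side was numerical. Near $b=2$ they found that the Lyapunov exponent $\lambda$ follows a master curve with jumps. They also found *plateaus*, that is, open intervals of thresholds on which $\lambda$ is constant. They attributed some plateaus to cycles of chaotic bands and left one, at $b=3$, unexplained.

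Later work concentrated on plateaus at special values of $b$. With Glendinning, the same authors [4] proved their existence when $b-1$ is 2 or the golden mean. They conjectured that a plateau forces $b-1$ to be a Pisot number, and expected it to be at least an algebraic integer. Cosper and Misiurewicz [5] obtained plateaus of the topological entropy in a wider family. The most complete results are those of Bruin, Carminati, Marmi and Profeti [6]. They rest on *matching*, the merging of the two orbits of the discontinuity with equal derivatives. Matching after equal numbers of steps produces plateaus, and does so for every integer $b\ge3$. It is also shown in [6] that matching requires $b$ to be an algebraic integer. This does not decide the conjecture, because a plateau need not come from matching.

Here we treat arbitrary real $b$. Theorem 1 completes the description of the transition: it identifies what the chaotic attractor selects from the continuum of neutral cycles, and gives the master curve in closed form. Theorem 2 derives the arithmetic restriction from the constancy of $\lambda$ alone. Theorem 3 lists and measures the plateaus near the transition. We know of no earlier proof of these results; the classical ingredients are credited where they are used.

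Section 2 sets up the notation and derives a functional equation for $\lambda$. Section 3 deals with the transition, Section 4 with the plateaus, and Section 5 with what remains open. The two longer proofs are given in the Appendices.

## 2. Description of the map and its invariant measure

### 2.1. Alternative coordinates

As in [3], let $z=2\ln x/\ln r$ and $\xi=2\ln c/\ln r$. Write

$$s=b-1,\qquad \varepsilon=b-2,\qquad y=\frac z2-\frac1b,\qquad \eta=\frac\xi2-\frac1b .$$

Then (1) becomes

$$f(y)=\begin{cases}L(y)=y+1,& y\le\eta,\\ R(y)=-sy,& y>\eta.\end{cases}\tag{2}$$

In the variable $w=y-\eta=(z-\xi)/2$ the threshold is at the origin, and the branches are

$$L:\ w\mapsto w+1,\qquad R:\ w\mapsto 1-t-sw,\qquad t=b\xi/2. \tag{3}$$

A *word* lists branches in the order in which they are applied. We identify it with the corresponding affine map.

For every large $M$ the interval $K=[-sM,M]$ is mapped into itself, and every orbit enters it. Inside $K$ the number of consecutive letters $L$ is at most some $N_0$. For $s>1$ we therefore have, with the convention $f'(\eta)=1$,

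$$|(f^n)'|\ge s^{\lfloor n/(N_0+1)\rfloor}\quad\text{on }K. \tag{4}$$

The same $K$ and $N_0$ serve for all thresholds in a bounded set.

### 2.2. Lyapunov exponent

Let $b>2$. We use two known facts. The map $f$ is ergodic for Lebesgue measure and has a unique absolutely continuous invariant probability $\mu$ [6, Section 3]. By (4) and the Lasota–Yorke theorem [7], the density $h$ of $\mu$ has bounded variation. In particular, Lebesgue almost every orbit is distributed according to $\mu$, and

$$\lambda=\rho\ln s,\qquad \rho=\mu\{y>\eta\}. \tag{5}$$

Thus $\rho$ is the frequency of the letter $R$. Both $\mu$ and $\rho$ can be computed from typical orbits starting in any interval we choose.

### 2.3. A functional equation

For a locally bounded Borel function $V$, put $\mathcal DV=V-(V\circ f)/f'$. By (4), $\mathcal D$ is invertible on such functions, with

$$\mathcal D^{-1}G(y)=\sum_{n\ge0}\frac{G(f^ny)}{(f^n)'(y)} . \tag{6}$$

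Let $\theta$ be the indicator function of $y>\eta$, and define $W=\mathcal D^{-1}[(\theta-\rho)y]$. Explicitly,

$$\begin{aligned}W(y+1)&=W(y)+\rho y, && y\le\eta,\\ W(-sy)&=-sW(y)+s(1-\rho)y, && y>\eta.\end{aligned}\tag{7}$$

Twisted equations of this kind are familiar from linear response theory [8]. Identity (8) below is a dual form of the known series for invariant densities [9].

**Lemma 1.** *Both equations (7) hold at $y=\eta$, and $W$ is continuous.*

*Proof.* The distributional derivative $\nu=h'$ is a finite signed measure with compact support. For $V\in C^1$, invariance of $\mu$ gives

$$\int V\,d\nu=-\int V'h\,dy=-\int (V'\circ f)\,h\,dy.$$

Integrating by parts on $(-\infty,\eta]$ and on $(\eta,\infty)$, we obtain

$$\int \mathcal DV\,d\nu=-h(\eta^+)\Big[V(\eta+1)+\frac{V(-s\eta)}{s}\Big]. \tag{8}$$

Both sides integrate $V$ against finite measures, so (8) extends to all locally bounded Borel functions. Since $\mathcal D$ is onto and $\nu\neq0$, it follows that $h(\eta^+)\ne0$.

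For $V=W$, the left side of (8) is

$$\int_{y>\eta}y\,d\nu-\rho\int y\,d\nu=\big(-\eta h(\eta^+)-\rho\big)+\rho=-\eta h(\eta^+).$$

Hence $W(\eta+1)+W(-s\eta)/s=\eta$. Together with the first equation in (7), this gives the second one at $\eta$.

Now let $o(y)=\limsup_{y'\to y}|W(y')-W(y)|$. For $y\ne\eta$ we have $o(y)=o(fy)/|f'(y)|$. By what was just proved, $o(\eta)\le\max\{o(\eta+1),\,o(-s\eta)/s\}$. On iterating these relations the factor $1/s$ appears infinitely often, while $o$ is bounded on $K$. So $o=0$. ∎

## 3. Dependence on $b$: the limit law at the transition

### 3.1. Case $b<2$

We first record the regular side for comparison. It is an instance of the standard period-incrementing scenario [10].

If $\xi<0$, then $\eta<-1/2$. Each step $L$ lowers $|y|$ by at least $\min\{1,2|\eta|-1\}$, and each step $R$ multiplies it by $s<1$. All orbits therefore tend to the fixed point $y=0$.

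If $\xi\ge0$, put $m=\lfloor t\rfloor$ and $\alpha=m+1-t$. Every orbit enters $0<w\le1$. The first return to this interval is $\alpha-sw$ for $w<\alpha/s$, after $m+1$ steps. Otherwise it is $\alpha+1-sw$, after $m+2$ steps. Each branch contracts its own domain into itself, and the second is present exactly when $\alpha\le s$. The attractor thus consists of an $(m+1)$-cycle and, if $\alpha\le s$, an $(m+2)$-cycle. This gives the sequence of cardinalities $1,3,2,5,3,7,\dots$ found heuristically in [3].

At $b=2$ the return map reflects each of the intervals $(0,\alpha)$ and $(\alpha,1)$. As $b\to2^-$, the stable cycles tend to their centres.

### 3.2. Case $b\to2^+$

On the chaotic side the selection is different. Let $\delta_z$ denote the unit mass at $z$.

**Theorem 1.** *Fix $\xi\in\mathbb R$ and let $b\to2^+$. Then $\lambda=\Lambda(\xi)\,(b-2)+O((b-2)^2)$, where*

$$\Lambda(\xi)=\begin{cases}1,&\xi<0,\\[2pt] 2/3,&\xi=0,\\[2pt] \dfrac1{2\lfloor\xi\rfloor+2-\xi},&\xi>0.\end{cases}\tag{9}$$

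*In the variable $z$, the measure $\mu$ converges weakly to the following limit.*

*(i) For $\xi<0$, $\xi\ne-1$, it is the probability with density proportional to $1/|z-1|$ on $|1+\xi|<|z-1|<1-\xi$. For $\xi=-1$ it is $\delta_1$.*

*(ii) For $\xi\ge0$ and $m=\lfloor\xi\rfloor$, it is*

$$\frac{1}{2(2m+2-\xi)}\Big[\sum_{j=0}^m\big(\delta_{\xi-2j}+\delta_{2-\xi+2j}\big)+(m+1-\xi)\big(\delta_{\xi+2}+\delta_{-\xi}\big)\Big]. \tag{10}$$

For $c<1$, except at $\xi=-1$, chaos is thus born on a continuum of the neutral 2-cycles. For $c>1$ it is born on a single cycle, the orbit of the threshold computed in [3]. When $\xi$ is not an integer, the two extreme points of this cycle carry less weight than the others, so the limit measure is not invariant under the map with $b=2$.

The proof occupies the rest of this Section. By (5), the statement about $\lambda$ amounts to $\rho=\Lambda(\xi)+O(\varepsilon)$.

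### 3.3. Thresholds $\xi<0$

Put $d=(1-\xi)/2>1/2$, so that $\eta=-d+O(\varepsilon)$ and $|1-d|<d$. For small $\varepsilon$ the interval $[s^2\eta,-s\eta]$ is invariant. Inside it, a step $L$ starts in $[s^2\eta,\eta]$ and lands at a point $y_0=1-d+O(\varepsilon)$. For typical orbits $y_0\ne0$.

A run of steps $R$ follows, through the points $(-s)^jy_0$. It ends at most one step after their modulus reaches $|\eta|$. Its length is therefore

$$\frac{\ln|\eta/y_0|}{\ln s}+O(1)\ \ge\ \frac{\text{const}}{\varepsilon}.$$

Hence $\rho=1-O(\varepsilon)$.

Along each run the signs alternate, and $\ln|y|$ is an arithmetic progression of step $\ln s$. If $d\ne1$, the distribution of a run thus tends, uniformly over runs, to a density proportional to $1/|y|$ on $|1-d|<|y|<d$. If $d=1$, then $y_0=O(\varepsilon)$, and the fraction of a run spent outside a fixed neighbourhood of 0 is $O(1/|\ln\varepsilon|)$. Since $z=2y+2/b$, this proves (i).

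### 3.4. Thresholds $\xi>0$: an exact induced map

**Lemma 2.** *Let $1<s\le\sqrt2$ and $t=m+1-\alpha$, with $m\ge0$ an integer and*

$$s-1/s\le\alpha\le1/s. \tag{11}$$

*The interval $-\varepsilon\alpha\le w\le\varepsilon(s-\alpha)$ returns to itself along the words*

$$A=LRL^{m+1}RL^m\quad(w\le0),\qquad B=RL^mRL^m\quad(w>0).$$

*In the variable $X=(w+\varepsilon\alpha)/(s\varepsilon)\in[0,1]$ the induced map is*

$$T(X)=\begin{cases}\beta X+a,&X\le X_c,\\ \beta X+a-1,&X>X_c,\end{cases}\qquad \beta=s^2,\quad a=1-s\alpha,\quad X_c=\frac{1-a}{\beta}. \tag{12}$$

*Proof.* Since $\alpha<1$, every $w>0$ follows the word $RL^m$ and arrives at $\alpha-sw$. Condition (11) gives $s(s-\alpha)\le1$ and $\alpha>\varepsilon$.

If $0<w\le\varepsilon(s-\alpha)$, then $\alpha-sw\ge\alpha-\varepsilon>0$. A second $RL^m$ follows and leads to $s^2w-\varepsilon\alpha$.

If $-\varepsilon\alpha\le w\le0$, then $1+w>0$, and $LRL^m$ leads to $\alpha-s(1+w)\le 1/s-1<0$. One more $L$ gives $\alpha-\varepsilon-sw>0$. Then $RL^m$ gives $s^2w+\varepsilon(s-\alpha)$.

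Rescaling yields (12). Finally, (11) is equivalent to $0\le a\le2-\beta$, which says that $T$ maps $[0,1]$ into itself. ∎

The words $A$ and $B$ have lengths $2m+4$ and $2m+2$, and each contains two letters $R$. Let $D$ be the frequency of $B$ along a typical orbit of $T$. Then

$$\frac1\rho=m+2-D,\qquad a\le D\le a+\beta-1. \tag{13}$$

The inequalities follow by averaging (12) along the orbit, which gives $D=a+(\beta-1)\overline X$.

Now fix $\xi>0$ with $\xi\neq1$, and let $m=\lfloor\xi\rfloor$. Condition (11) holds for small $\varepsilon$. This is clear if $\xi$ is not an integer. For $\xi=m\ge2$ it follows from $\alpha=1-m\varepsilon/2\le1-\varepsilon\le1/s$. By (13), $D=\xi-m+O(\varepsilon)$, which gives (9).

Up to errors $O(\varepsilon)$, the word $B$ visits the points $w=-j$ and $w=\alpha-j$ for $0\le j\le m$. The word $A$ visits the same points and also $w=1$ and $w=\alpha-m-1$. Its frequency tends to $m+1-\xi$. Since $z=2w+\xi$, we obtain (10).

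### 3.5. Thresholds $\xi=1$ and $\xi=0$

For $\xi=1$ and small $\varepsilon$, the interval $[-3\varepsilon/2,\,3\varepsilon^2/2]$ returns to itself under

$$LRL:\ w\mapsto-\tfrac32\varepsilon-sw\quad(w\le0),\qquad R:\ w\mapsto-\tfrac12\varepsilon-sw\quad(w>0).$$

The first branch has the fixed point $-3\varepsilon/(2b)$. The second branch lands at distance $\varepsilon/4+O(\varepsilon^2)$ from it. This distance must grow beyond $3\varepsilon/(2b)$ before the second branch is used again, which takes at least $\text{const}/\varepsilon$ words $LRL$. Hence $\rho=1/3+O(\varepsilon)$, and $\mu$ tends to the uniform measure on $z=-1,1,3$. This agrees with (9) and (10).

For $\xi=0$ we use the classical renormalization of skew tent maps [11]. Consider the map equal to $1+Pw$ for $w\le0$ and to $1-Qw$ for $w>0$, with $P\ge1$ and $Q>1$. Initially $(P,Q)=(1,s)$. Such a map preserves $[-1,1]$ when $P,Q\le2$.

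If $P,Q\le\sqrt2$, every point with $|w|\le Q-1$ has a positive image. On this interval the second iterate, written in the variable $-w/(Q-1)$, has the same form with parameters $(Q^2,PQ)$. Its left branch is $RR$ and its right branch is $LR$. The old and new frequencies of the right branch therefore satisfy $\rho=1-\tilde\rho/2$, that is,

$$\rho-\tfrac23=-\tfrac12\big(\tilde\rho-\tfrac23\big).$$

The step can be performed $n$ times whenever $s^{2^n}\le2$. For the largest such $n$ we get $|\rho-2/3|\le2^{-n}=O(\varepsilon)$. The first step also shows that $w$ alternates between $O(\varepsilon)$ and $1+O(\varepsilon)$. So $\mu\to(\delta_0+\delta_2)/2$, which is (10). Theorem 1 is proved. ∎

## 4. Dependence on $c$: plateaus of the Lyapunov exponent

### 4.1. Arbitrary $b>2$

We first make precise the mechanism of cyclic bands proposed in [3]. Call a threshold $\eta$ *locked* if there is a bounded open interval $C\ni\eta$ with two properties:

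- each of the two components $C^\pm$ of $C\setminus\{\eta\}$ follows a single nonempty word under $f$ back into $C$;
- the two words contain the same proportion of letters $R$.

Typical orbits in $C$ are then concatenations of these words, so $\rho$ equals that rational proportion. If $\sigma_\pm$ are the absolute slopes of the words, then $\sigma_\pm|C^\pm|\le|C|$, and hence

$$1/\sigma_-+1/\sigma_+\ge1. \tag{14}$$

Both words contain $R$, so locking requires $s\le2$.

A *weak Perron number* is a real algebraic integer $s>1$ with no Galois conjugate of modulus greater than $s$.

**Theorem 2.** *Let $b>2$ and suppose that $\lambda$ has a plateau. Then either $b-1$ is a weak Perron number, or all but countably many thresholds in the plateau are locked. In particular, for $b\ge3$ a plateau can exist only if $b-1$ is a weak Perron number.*

The proof is in Appendix A. Its idea is that on a plateau the function $W$ satisfies both equations (7) on a whole interval. The dynamics then generates a sequence of translations that preserve $W$ up to affine terms. Infinitely many distinct translations make $W$ affine near the threshold, which gives locking. Finitely many give an equation for $s$.

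It follows that $\lambda$ has no plateau at all for any $b\ge3$ outside a countable set. Since [6] provides a plateau for every integer $b\ge3$, we also obtain a complete answer for rational exponents.

**Corollary.** *For rational $b\ge3$, the Lyapunov exponent has a plateau if and only if $b$ is an integer.*

### 4.2. Far from $b=2$: plateaus at non-Pisot slopes

The bound on the conjugates in Theorem 2 cannot be lowered by any constant factor. Let $s>1$ satisfy $s^2=s+n$, with $n\ge1$ an integer. Then $s^3=(n+1)s+n$, so the words

$$LRRRL^n\qquad\text{and}\qquad RRL^{n+1}R$$

both equal the map $y\mapsto-s^3y-(n+1)s$.

Put $\eta_0=-s/b$, so that $-s(\eta_0+1)=\eta_0$ and $s^2\eta_0=\eta_0-n$. Take $\eta=\eta_0-\tau$ with $\tau>0$ small. The two orbits of the threshold are

$$\eta\xrightarrow{L}\eta+1\xrightarrow{R}\eta_0+s\tau\xrightarrow{RR}\eta_0-n+s^3\tau\xrightarrow{L^n}\eta_0+s^3\tau,$$

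$$\eta\xrightarrow{RR}\eta_0-n-s^2\tau\xrightarrow{L^{n+1}}\eta_0+1-s^2\tau\xrightarrow{R}\eta_0+s^3\tau .$$

Every letter after the first is the one prescribed by (2). By Lemma 1 we may expand $W(\eta)$ along either word using (7), and equate the results. The final values of $W$ cancel. So do the terms in $\eta$, because the two words contain the same letters. What remains is

$$\rho\left[n+3-\frac{n(n-1)}{2s^3}-\frac{(n+1)(n+2)}{2s^2}\right]=3-\frac{n+1}{s^2}. \tag{15}$$

The right side is nonzero, so (15) determines $\rho$ independently of $\tau$, and we have a plateau. For $n=1$ and $n=2$ it reproduces the values found in [4].

If $n\ge3$ and $4n+1$ is not a square, the conjugate of $s$ is $1-s<-1$. Thus $s$ is not a Pisot number, and the ratio $|1-s|/s$ tends to 1 as $n\to\infty$. Since $s>2$, these plateaus are not due to locking, so the Pisot conjecture of [4] fails even when cyclic bands are set aside. They are instances of the matching mechanism of [6], where some quadratic slopes are also examined, and we claim no priority for individual cases.

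### 4.3. Near $b=2$: the list of plateaus

In the range (11), $a$ is an affine function of $\xi$ with slope $sb/2$. For fixed $m$, this range differs from $m\le\xi\le m+1$ only by intervals of length $O(\varepsilon)$.

**Theorem 3.** *Consider the setting of Lemma 2.*

*(i) For each irreducible fraction $p/q\in(0,1)$ with $\beta^q\le2$ there is a closed interval $I_{p/q}$ of values of $a$ on which the threshold is locked. Its length, and the Lyapunov exponent on it, are*

$$|I_{p/q}|=\frac{(\beta-1)^2(2-\beta^q)}{\beta(\beta^q-1)},\qquad \lambda=\frac{\ln s}{m+2-p/q}. \tag{16}$$

*(ii) If $s$ is not a weak Perron number, every plateau within the range (11) is contained in one of these windows.*

*(iii) As $b\to2^+$, the fraction of any bounded interval of positive values of $\xi$ covered by the windows tends to*

$$\frac12-\frac{6(\ln2)^2}{\pi^2}=0.2079\ldots \tag{17}$$

*The fraction covered by all plateaus has the same limit, provided $b-1$ avoids the weak Perron numbers.*

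The intervals $I_{p/q}$ are classical. Palmer [12] and Glendinning [13] found them when classifying the non-transitive maps of the form (12). What is added here is that they exhaust the plateaus, together with their limiting measure. As an illustration, for $b=2.01$ and $r=4$ the window with $m=0$ and $p/q=1/5$ lies near $c=1.15$, in the region where [3] reports a pair of interior crises. On it $\lambda=\frac59\ln1.01$.

Parts (i) and (ii) are proved in Appendix B.

*Proof of (iii).* Put $\vartheta=\ln\beta$ and $H(x)=x(2-e^x)/(e^x-1)$, which is smooth on $[0,\ln2]$. By (16), a window with denominator $q$ has $\xi$-length

$$(1+O(\varepsilon))\,\frac{\vartheta H(q\vartheta)}{q}.$$

By (13) it lies at $\xi=m+p/q+O(\varepsilon)$. For fixed $m$ the windows are disjoint, because $\lambda$ takes different values on them.

A subinterval of $[0,1]$ of length $l$ contains $l\varphi(q)+O(\operatorname{div}(q))$ irreducible fractions with denominator $q$. Here $\varphi$ is Euler's function and $\operatorname{div}(q)$ is the number of divisors of $q$. Summed over $q\le\ln2/\vartheta$, the error terms contribute a length $O(\vartheta\ln^2\vartheta)$. The required fraction is therefore

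$$\lim_{\vartheta\to0}\ \vartheta\sum_{q\le\ln2/\vartheta}\frac{\varphi(q)}{q}H(q\vartheta)=\frac6{\pi^2}\int_0^{\ln2}H(x)\,dx,$$

by partial summation from $\sum_{q\le N}\varphi(q)/q=6N/\pi^2+O(\ln N)$. Finally, $H(x)=x/(e^x-1)-x$, so

$$\int_0^{\ln2}H(x)\,dx=\operatorname{Li}_2(\tfrac12)-\tfrac12(\ln2)^2=\frac{\pi^2}{12}-(\ln2)^2 .$$

This gives (17). The last assertion follows from (ii). ∎

## 5. Discussion and conclusions

The continuum of cycles found in [3] at $b=2$ is approached differently from the two sides. For $c>1$, the stable cycles tend to the centres of the neutral families, whereas the chaotic attractor is born on the orbit of the threshold. For $c<1$, a stable fixed point gives way to a measure spread over two bands, except at $\xi=-1$. In every case $\lambda$ grows linearly in $b-2$, with the coefficient (9). Its jumps at integer $\xi$ are those observed in [3].

Plateaus have only two possible origins. One is the cyclic motion of chaotic bands, which needs no arithmetic condition but is confined to $b\le3$. The other requires $b-1$ to be a weak Perron number.

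We have not determined which weak Perron numbers actually produce plateaus. The explicit list in Theorem 3 omits $c<1$ and neighbourhoods of size $O(b-2)$ of the integer values of $\xi$, although Theorem 2 applies there too. The convergence in Theorem 1 is not claimed to be uniform across the jumps of $\Lambda$.

## Appendix A. Detailed study of a plateau

We prove Theorem 2. Suppose that $\rho$ is constant on an open interval of thresholds. A nonempty word has at most one fixed point. After discarding countably many thresholds, we may therefore assume that $\eta$ is fixed by no nonempty word. Let $W$ be the function (7) for this $\eta$.

### A.1. Extension of the functional equation

We claim that, for some $\ell_0>0$,

$$W(y+1)-W(y)=\rho y\qquad\text{for }\eta\le y\le\eta+\ell_0. \tag{A.1}$$

By (7), this says that the continuous function

$$e(y)=W(y+1)+W(-sy)/s-y$$

vanishes on $J=[\eta,\eta+\ell_0]$.

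Given $N$, take $\ell_0$ so small that $J$ lies in the plateau and is disjoint from its images under all nonempty words of length at most $N$. Let $\tilde\eta$ maximize $|e|$ on $J$. Let $\tilde f$ and $\tilde W$ correspond to the threshold $\tilde\eta$, and put $V=W-\tilde W$. Since $\rho$ is the same for both thresholds,

$$V-(V\circ\tilde f)/\tilde f'=-e\,\mathbf 1_{(\eta,\tilde\eta]} .$$

Lemma 1, applied to $\tilde W$, gives

$$e(\tilde\eta)=V(\tilde\eta+1)+V(-s\tilde\eta)/s .$$

Expand these two values of $V$ by the series (6) for $\tilde f$. The terms with $n<N$ vanish by the choice of $J$. By (4),

$$|e(\tilde\eta)|\le2\,|e(\tilde\eta)|\sum_{n\ge N}s^{-\lfloor n/(N_0+1)\rfloor}.$$

For large $N$ this forces $e(\tilde\eta)=0$, which proves (A.1).

We now distinguish two cases.

### A.2. First case: $W$ is a polynomial of degree at most two on some open interval

By (7), this property passes from an open interval not containing $\eta$ to its image. By (4), some image contains $\eta$. So $W''$ equals a constant $\kappa$ near $\eta$.

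Now iterate a small interval $(\eta,\eta+\ell)$ until its image first contains $\eta$, say after $n$ steps. On that interval (7) gives $W''=(f^n)'\,W''\circ f^n$. Hence $\kappa=(f^n)'\kappa$ with $|(f^n)'|\ge s$, and so $\kappa=0$. Thus $W$ is affine near $\eta$.

**Lemma 3.** *Suppose that $W$ is affine near $\eta$. Let $K_0\ni\eta$ be a bounded open interval. Suppose that each component of $K_0\setminus\{\eta\}$ follows a single nonempty word under $f$ into $K_0$, and let $g$ be the resulting two-branch map. Then there is an open interval $C$, with $\eta\in C\subset K_0$, such that:*

- *each half $C^\pm$ follows a single word in the branches of $g$ onto a subinterval of $C$ that contains $\eta$;*
- *written in the letters $L$ and $R$, both words contain $R$ in the proportion $\rho$.*

*Proof.* Let $C$ be the largest open interval in $K_0$ that contains $\eta$ and on which $W$ is affine. Iterate $C^\pm$ under $g$ until the image first contains $\eta$, which happens by (4). By (7), $W$ is affine on that image, so the image lies in $C$.

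Along the corresponding orbits of $f$, differentiation of (7) gives $W'-W'\circ f=\theta-\rho$. Since $W'$ is constant on $C$, the sum of $\theta-\rho$ over either word is zero. ∎

Taking $g=f$ and $K_0$ the interior of $K$, we conclude that $\eta$ is locked.

### A.3. Second case: $W$ is not such a polynomial on any interval

We show first that $s$ is an algebraic integer. Let $k(y)$ be the least integer $k\ge0$ with $y+k>\eta$, and put

$$F(y)=-s\,(y+k(y)).$$

Then $F(K)\subset K$. On each branch of $F$, the function $W\circ F+sW$ is affine, by (7).

Choose $N$ with $s^N>3$. Let $\ell\le\ell_0$ be smaller than the distance between any two break points of $F^N$ in $K$. We take $K$ large enough to contain $[\eta,\eta+1+\ell_0]$. Call a pair $(I,d)$ *good* if

- $I$ is an open interval of length $\ell$, and both $I$ and $I+d$ lie in $K$;
- $W(y+d)-W(y)$ is affine on $I$.

By (A.1), the pair $I_0=(\eta,\eta+\ell)$, $d_0=1$ is good.

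Each good pair produces another. Indeed, $I$ and $I+d$ each contain at most one break point. So there is an open subinterval $I'\subset I$, of length at least $\ell/3$, such that each of $I'$ and $I'+d$ lies in one branch of $F^N$. Their images are translates of each other and have length greater than $\ell$. Any subinterval of $F^N(I')$ of length $\ell$, with the new translation, is a good pair.

We obtain in this way good pairs $(I_j,d_{jN})$, $j\ge0$, where $d_n$ is the separation of the two orbits after $n$ applications of $F$. As in the study of matching in [6],

$$d_1=-s,\qquad d_{n+1}=-s(d_n+k_n),\quad k_n\in\mathbb Z. \tag{A.2}$$

Here $k_n$ is the difference between the values of $k$ on the two orbits.

We claim that the sequence $d_{jN}$ takes only finitely many values. Otherwise, by compactness, there is a subsequence along which the $d_{jN}$ are distinct and convergent and the $I_j$ contain a common interval. Subtracting the relations for two such pairs, we find a fixed open interval on which $W(y+\tau)-W(y)$ is affine for arbitrarily small $\tau\ne0$. On that interval, in the sense of distributions,

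$$\frac{W''(\cdot+\tau)-W''}{\tau}=0 .$$

Letting $\tau\to0$ gives $W'''=0$, contrary to the assumption of this case.

Thus $d_{iN}=d_{jN}$ for some $i<j$. By (A.2), $d_n$ is, up to sign, a monic integer polynomial of degree $n$ in $s$. Hence $s$ is an algebraic integer.

### A.4. The conjugates of $s$

Still in the second case, suppose that $s$ has a conjugate $\hat s$ with $|\hat s|>s$. Write $\hat d$ for the image of $d\in\mathbb Q(s)$ under the embedding $s\mapsto\hat s$. Following the usual idea of reading an expansion in a conjugate base (compare [14]), define

$$\Phi(y)=-\sum_{n\ge0}k(F^ny)\,(-\hat s)^{-n}.$$

This is a locally uniform limit of step functions, so it has one-sided limits everywhere. It satisfies $\Phi\circ F=-\hat s(\Phi+k)$, and therefore

$$\Phi(y+1)=\Phi(y)+1\quad(y\le\eta),\qquad \Phi(-sy)=-\hat s\,\Phi(y)\quad(y>\eta). \tag{A.3}$$

Let $y\in I_0$ follow the construction of A.3 up to time $n=jN$. By (A.2),

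$$\Phi(F^n(y+1))-\Phi(F^ny)-\hat d_n=(-\hat s)^n\,\big[\Phi(y+1)-\Phi(y)-1\big].$$

The left side is bounded independently of $j$, because $d_{jN}$ takes finitely many values. So the bracket takes arbitrarily small values on $I_0$. Since $\ell$ may be arbitrarily small, the limit of the bracket as $y\to\eta^+$ is zero.

It follows from this and (A.3) that the jump $|\Phi(y^+)-\Phi(y^-)|$ is unchanged by each step $L$, including the step from $\eta$. Each step $R$ multiplies it by $|\hat s|$. Jumps are bounded on $K$, so they all vanish. After a change at countably many points, $\Phi$ is therefore continuous, and it still satisfies (A.3).

Now choose a new $N$ with $|\hat s|^N>s^N+2$, and a corresponding $\ell$ as in A.3. Let $\omega$ be the supremum of the oscillation of $\Phi$ over subintervals of $K$ of length at most $\ell$. The map $F^N$ cuts such an interval into at most two pieces. Their images can be divided into a total of at most $s^N+2$ intervals of length at most $\ell$. By continuity of $\Phi$,

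$$\omega\le(s^N+2)\,|\hat s|^{-N}\omega .$$

So $\omega=0$ and $\Phi$ is constant on $K$, which contradicts (A.3). Hence $s$ is a weak Perron number.

If $s$ is not a weak Perron number, the first case must therefore hold for every threshold that was not discarded. Finally, locking is impossible for $s>2$, and $s=2$ is itself a weak Perron number. Theorem 2 is proved. ∎

## Appendix B. Windows of the induced map

We prove parts (i) and (ii) of Theorem 3. The Euclidean induction used here is standard for maps with two increasing branches, and the converse in B.3 is close in spirit to the renormalization results of [13, 15]. We give the details in the form needed.

### B.1. Induction

Consider maps

$$g(\zeta)=\begin{cases}u+P\zeta,&\zeta<0\quad(\text{word }U),\\ -v+Q\zeta,&\zeta>0\quad(\text{word }V),\end{cases}\qquad u,v>0,\quad P,Q>1.$$

Both branches map into $(-v,u)$ from their parts of that interval exactly when

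$$P-1\le u/v\le1/(Q-1). \tag{B.1}$$

With $\zeta=X-X_c$, the map (12) has this form, with $P=Q=\beta$, $v=X_c$, $u=1-v$ and $(U,V)=(A,B)$. Condition (B.1) is then $0\le a\le2-\beta$.

If $u/v\ge P$, every $U$ is followed by $V$. If $u/v\le1/Q$, every $V$ is followed by $U$. In these two cases we make the respective replacements

$$(u,v,P,Q;U,V)\to(Qu-v,\ v,\ PQ,\ Q;\ UV,\ V),$$

$$(u,v,P,Q;U,V)\to(u,\ Pv-u,\ P,\ PQ;\ U,\ VU).$$

Each replacement maps its part of the range (B.1) bijectively onto the whole range (B.1) for the new slopes. The process stops, because $PQ$ grows by a factor of at least $\beta$ at each step, while $P,Q\ge\beta$ and $(P-1)(Q-1)\le1$. When it stops,

$$\gamma_+=Qu-v>0,\qquad \gamma_-=Pv-u>0 .$$

The frequencies of $B$ in $U$ and $V$ start as $0/1$ and $1/1$, and each step replaces one of them by their mediant. They are therefore always distinct Farey neighbours. Let $p/q$ be the mediant of the final pair, so that $S=PQ=\beta^q$.

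Every irreducible $p/q\in(0,1)$ is the mediant of exactly one such pair. If $\beta^q\le2$, the range (B.1) for that pair contains the whole stopping range $1/Q<u/v<P$. By the bijections above, all of the stopping range is attained as $a$ varies.

### B.2. The windows

The final map has the 2-cycle

$$\zeta_-=-\frac{\gamma_+}{S-1},\qquad \zeta_+=\frac{\gamma_-}{S-1}.$$

It lies in $(-v,u)$, since $\zeta_+=u+P\zeta_-$ and $\zeta_-=-v+Q\zeta_+$. On $E=(\zeta_-,\zeta_+)$ the second iterate is $\gamma_++S\zeta$ for $\zeta<0$, with word $UV$, and $-\gamma_-+S\zeta$ for $\zeta>0$, with word $VU$. It maps $E\setminus\{0\}$ into $E$ exactly when

$$(S-1)\gamma_+\le\gamma_-\qquad\text{and}\qquad(S-1)\gamma_-\le\gamma_+ . \tag{B.2}$$

These inequalities define $I_{p/q}$, and they require $S\le2$. On $I_{p/q}$ the threshold is locked and $D=p/q$, so (13) gives the value of $\lambda$ in (16).

Both replacements preserve $(\gamma_++\gamma_-)/S$, whose initial value is $(\beta-1)/\beta^2$. So (B.2) reads

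$$(S-1)\frac{\beta-1}{\beta^2}\le\gamma_+\le\frac{\beta-1}{\beta^2}.$$

Moreover $\gamma_+=T^{q-1}(1)-X_c$, where the iterate is taken along a fixed word. Hence

$$\frac{d\gamma_+}{da}=1+\beta+\dots+\beta^{q-2}+\frac1\beta=\frac{\beta^q-1}{\beta(\beta-1)}.$$

Dividing the length of the range of $\gamma_+$ by this derivative gives the length in (16). This proves (i).

### B.3. Absence of other plateaus

Suppose that $s$ is not a weak Perron number. By Appendix A, $W$ is affine near the threshold for all but countably many thresholds in a plateau. We show that (B.2) holds for each of these. Part (ii) then follows, because the windows are finitely many disjoint closed intervals.

Apply Lemma 3 to the final map $g$. It gives an interval $C\ni0$ and words $\mathcal A$, $\mathcal B$ in the letters $U,V$, followed by $C^-$ and $C^+$ respectively. By the letter count behind (13), $U$ and $V$ contain different proportions of $R$. So $\mathcal A$ and $\mathcal B$ contain $U$ and $V$ in the same ratio. Since $\mathcal A$ begins with $U$ and $\mathcal B$ with $V$, each contains both letters. Inequality (14) then gives $S\le2$.

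*The interval $C$ lies in $E$.* Suppose that $\zeta_+\in C$. Then $\mathcal B$ is an alternating word. If its length were even, it would fix $\zeta_+$ and push the right end of $C$ outwards, which is impossible. So its length is odd, and $\zeta_-\in C$. Symmetrically, if $\zeta_-\in C$, then $\mathcal A$ alternates, has odd length, and $\zeta_+\in C$. In either event $\mathcal A$ has an excess of $U$ and $\mathcal B$ an excess of $V$, a contradiction.

*The inequalities (B.2) hold.* Suppose not. By symmetry we may assume that $\gamma_-<(S-1)\gamma_+$. Then $\zeta_+<\gamma_+$ and, since $S\le2$, also $\gamma_-<|\zeta_-|$. Successive returns to $E$ therefore follow the block $VU$ from the right half of $E$, and blocks $UV^j$ with $j\ge1$ from the left half.

No block has an excess of $U$, and points just to the left of 0 begin with a block having $j\ge2$. So $\mathcal A$ has an excess of $V$, and hence so does $\mathcal B$.

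Take either of the two words. By Lemma 3, some point in the corresponding half of $C$ has its final image in $(0,\zeta_+)$. Because of the excess of $V$, the orbit of this point contains a block with $j\ge2$. After the first two letters of that block, whose slope is $S$, the orbit lies in $(\zeta_+,\gamma_+)$. It is then to the right of $\zeta_+$, at a distance less than $\gamma_+$.

From that moment, compare it with the orbit of $\zeta_+$. While the two use the same branches, it stays on the right, and their distance is multiplied by the slopes. It ends in $(0,\zeta_+)$. So there is a first time, no later than the end of the word, at which it is positive while the periodic orbit is at $\zeta_-$. Their distance then exceeds $|\zeta_-|=\gamma_+/(S-1)$.

The slope of the whole word is thus greater than $S/(S-1)\ge2$. This holds for both $\mathcal A$ and $\mathcal B$, which contradicts (14). Hence (B.2) holds, and Theorem 3 is proved. ∎

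## References

[1] Varley G C, Gradwell G R and Hassell M P 1973 *Insect Population Ecology: An Analytical Approach* (Oxford: Blackwell)

[2] May R M 1975 Biological populations obeying difference equations: stable points, stable cycles, and chaos *J. Theor. Biol.* **51** 511–24

[3] Botella-Soler V, Oteo J A and Ros J 2008 Dynamics of a map with power-law tail, arXiv:0812.4551

[4] Botella-Soler V, Oteo J A, Ros J and Glendinning P 2012 Families of piecewise linear maps with constant Lyapunov exponent, arXiv:1205.5360

[5] Cosper D and Misiurewicz M 2018 Entropy locking *Fund. Math.* **241** 83–96

[6] Bruin H, Carminati C, Marmi S and Profeti A 2019 Matching in a family of piecewise affine maps *Nonlinearity* **32** 172–208 (arXiv:1707.07488)

[7] Lasota A and Yorke J A 1973 On the existence of invariant measures for piecewise monotonic transformations *Trans. Amer. Math. Soc.* **186** 481–8

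[8] Baladi V and Smania D 2008 Linear response formula for piecewise expanding unimodal maps *Nonlinearity* **21** 677–711

[9] Góra P 2009 Invariant densities for piecewise linear maps of the unit interval *Ergod. Th. Dynam. Sys.* **29** 1549–83

[10] Granados A, Alsedà L and Krupa M 2017 The period adding and incrementing bifurcations: from rotation theory to applications *SIAM Rev.* **59** 225–92

[11] Ito S, Tanaka S and Nakada H 1979 On unimodal linear transformations and chaos II *Tokyo J. Math.* **2** 241–59

[12] Palmer M R 1979 *On the classification of measure preserving transformations of Lebesgue spaces* PhD thesis, University of Warwick

[13] Glendinning P 1990 Topological conjugation of Lorenz maps by β-transformations *Math. Proc. Camb. Phil. Soc.* **107** 401–13

[14] Thurston W P 2014 Entropy in dimension one, in *Frontiers in Complex Dynamics* (Princeton University Press) pp 339–84

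[15] Cui H and Ding Y 2015 Renormalization and conjugacy of piecewise linear Lorenz maps *Adv. Math.* **271** 235–72
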